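# A Normal Approximation That Is Uniform over Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal approximation to the maximum coding rate is usually proved for one fixed channel, with a remainder that depends on that channel. This paper proves a nonasymptotic version whose constants do not depend on the channel. Consider any discrete memoryless channel with at most $A$ inputs or at most $A$ outputs. For every blocklength $n$ and error probability $\epsilon$, the logarithm of the maximum code size equals
$$\max_P\{nI(P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)\}$$
up to an error of order $1+\log n+\log A$, with a constant that depends only on $\epsilon$. Both logarithms are necessary. The result extends to arbitrary alphabets and cost constraints under one domination condition, which the standard additive-noise and fading models satisfy. No uniqueness, compactness, symmetry or peak constraint is assumed.

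A second theorem covers all rates $R$ between the cutoff rate and capacity. It shows that the minimum error probability is $Q(\sqrt{2nE(R)})$, where $E$ is the random-coding exponent, up to a shift of $nR$ of the same logarithmic order, now with an absolute constant. As an application, the finite-blocklength wideband slope of Yang et al. is extended from Rayleigh fading to every fading law with a finite fourth moment.

**Index Terms:** Channel coding, dispersion, error exponent, finite-blocklength regime, wideband slope.

## I. Introduction

### A. Background

Shannon's formula $C=\sup_P I(P)$ reduces coding over a memoryless channel to an optimization involving one channel use. At finite blocklength its place is taken by the normal approximation
$$\log M^*(n,\epsilon)\approx nC-\sqrt{nV}\,Q^{-1}(\epsilon), \tag{1}$$
where $V$ is the channel dispersion [2]–[4].

The known scope of (1) is much narrower than that of Shannon's formula. For finite alphabets, the converse enumerates input types or output distributions, so the remainder grows quickly with the alphabet. Continuous channels have been treated under symmetry or regularity assumptions [4], [6], or under extra constraints on the codewords [7]. In all these results the channel is held fixed as $n$ grows.

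Yang, Collins, Durisi, Polyanskiy and Poor [1] met these limitations in the wideband regime, where the signal-to-noise ratio (SNR) vanishes as $n$ grows. They observed that (1) is hard to establish for fading channels, and that uniformity of its remainder in the SNR is a separate difficulty. They worked instead with their $\beta\beta$ bounds. Those bounds hold for every channel, but they involve $n$-letter distributions and must be evaluated anew for each model. This paper gives a single-letter formula with one error bound for all models.

The setting is as follows. A channel is a Markov kernel $x\mapsto W_x$ between standard Borel spaces $\mathcal X$ and $\mathcal Y$. We are given a measurable cost $c\ge0$ and a budget $\Gamma>0$, and at least one letter satisfies $c(x)\le\Gamma$. The unconstrained case is $c\equiv0$.

An $(n,M,\epsilon)$ code has $M$ codewords, each satisfying $\sum_j c(x_j)\le n\Gamma$, and average error probability at most $\epsilon$ over $n$ independent channel uses. The largest such $M$ is $M^*(n,\epsilon)$.

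Let $\mathcal P$ be the set of input distributions with $\mathbb E\,c(X)\le\Gamma$. For $P\in\mathcal P$ with output distribution $PW$, put
$$i_P(x;y)=\log\frac{dW_x}{d(PW)}(y),\qquad I(P)=\mathbb E\,i_P(X;Y),\qquad V(P)=\mathbb E\,\mathrm{Var}[i_P(X;Y)\mid X].$$

### B. A Single-Letter Formula at Finite Blocklength

Define
$$\mathsf N(n,\epsilon)=\sup_{P\in\mathcal P}\Big\{nI(P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)\Big\}. \tag{2}$$
Theorem 1 states that $\log M^*(n,\epsilon)$ is within $O_\epsilon(B)$ of $\mathsf N(n,\epsilon)$. The parameter $B$ bounds the information that one channel use can carry. It is of order $\log n+\log A$ for finite alphabets and of order $\log n$ for the usual continuous models. The channel and the budget may depend on $n$ in any way.

Theorem 2 removes the dependence of the constant on $\epsilon$ by using the error exponent in place of $I$ and $V$. It covers fixed error probabilities, moderate deviations and large deviations in one statement.

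The converse does not enumerate types. It builds a single curve of output distributions and shows that every codeword is well served by some point of that curve. Covering a curve costs only a logarithmic number of nats, whatever the dimension of the space around it.

### C. Applications

- For coherent fading with any law of finite fourth moment, we obtain an expansion that is uniform in the blocklength and in all SNRs up to one. It gives the wideband slope at finite blocklength.
- Every fixed channel that satisfies the domination condition has a dispersion, whether or not its capacity is attained.
- The normal approximation remains valid for alphabets far larger than the blocklength, and our bound on its error has the best possible order.

### D. Notation

Logarithms are natural. The letter $K$ denotes an absolute constant that may change from line to line. The Gaussian tail function is $Q$, and $q=Q^{-1}(\epsilon)$. We use the standard bounds
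$$\frac1{3(1+z)}\le \mathsf m(z):=e^{z^2/2}Q(z)\le\min\Big\{\frac12,\frac1z\Big\},\qquad z\ge0. \tag{3}$$

The Rényi divergence $D_\alpha(\cdot\|\cdot)$ is nondecreasing in $\alpha$ and convex in its second argument [18]. For a random variable $\zeta$ and $\theta>0$, let
$$\phi_\theta(\zeta)=-\theta^{-1}\log\mathbb E\,e^{-\theta\zeta}.$$
This quantity is additive over independent summands. For $Y\sim W_x$ and $\theta<1$,
$$\phi_\theta\Big(\log\frac{dW_x}{d\nu}(Y)\Big)=D_{1-\theta}(W_x\|\nu).$$
Likelihood ratios are set to $+\infty$ on the singular set.

## II. The Uniform Bounds

### A. Statements

Our only assumption is that there are numbers $a,b\ge0$ and a probability measure $\nu_0$ on $\mathcal Y$ with
$$W_x\le e^b\big(1+c(x)/\Gamma\big)^a\,\nu_0\qquad\text{for all }x. \tag{4}$$
We set
$$B=1+b+(1+a)\log(n+1). \tag{5}$$

Two examples show the range of (4).

*Finite alphabets.* Take $a=0$ and $b=\log\min\{|\mathcal X|,|\mathcal Y|\}$. For $\nu_0$, use either the average of the $W_x$ or the uniform distribution.

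*Additive noise and fading.* Let $Y=Hx+Z\in\mathbb R^d$ and $c(x)=|x|^2$, with $H$ and $Z$ independent. Suppose that the density of $Z$ is $O((1+|z|)^{-d-1})$ and that $\mathbb E\|H\|^{d+1}<\infty$. We have
$$1+|y|\le(1+|y-Hx|)(1+\|H\|)(1+|x|),\qquad (1+|x|)^2\le(1+\Gamma)(1+|x|^2/\Gamma).$$
Hence, for the output $(H,Y)$, condition (4) holds with $a=(d+1)/2$, $b=O(\log(2+\Gamma))$ and
$$\nu_0(dh,dy)\propto(1+\|h\|)^{d+1}(1+|y|)^{-d-1}P_H(dh)\,dy.$$
Integrating out $h$ covers a receiver that does not know $H$.

**Theorem 1.** *There is an absolute constant $K$ such that, for every channel satisfying (4), every $n\ge1$ and every $0<\epsilon<1$,*
$$\big|\log M^*(n,\epsilon)-\mathsf N(n,\epsilon)\big|\le K(1+q^2)B. \tag{6}$$

For the second theorem, recall the Augustin information and capacity [11], [12]:
$$I_\alpha(P)=\inf_\nu\sum_xP(x)D_\alpha(W_x\|\nu),\qquad C_\alpha=\sup_P I_\alpha(P).$$
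The infimum is over probability measures on $\mathcal Y$, and the supremum is over finitely supported $P\in\mathcal P$. Define
$$\mathsf G(n,\epsilon)=\sup_{1/2\le\alpha<1}\Big\{nC_\alpha-\frac{\alpha}{1-\alpha}\cdot\frac{q^2}2\Big\}. \tag{7}$$

**Theorem 2.** *There is an absolute constant $K$ such that, for every channel satisfying (4), every $n\ge1$ and every $0<\epsilon<1/2$,*
$$\mathsf G(n,\epsilon)-KB\le\log M^*(n,\epsilon)\le\max\{\mathsf G(n,\epsilon),\,nC_{1/2}\}+KB. \tag{8}$$

*Remark 1.* The number $C_{1/2}$ is the cutoff rate, and
$$E(R)=\sup_{1/2\le\alpha<1}\frac{1-\alpha}{\alpha}(C_\alpha-R)$$
is the random-coding exponent [9], [19]. If $q^2=2nE(R)>0$, then $\mathsf G=nR$.

Let $\epsilon^*(n,R)$ be the infimum of the error probabilities of codes with at least $e^{nR}$ codewords, and let $\Delta=KB/n$. Theorem 2 then gives
$$Q\Big(\sqrt{2nE(R-\Delta)}\Big)\le\epsilon^*(n,R)\le Q\Big(\sqrt{2nE(R+\Delta)}\Big) \tag{9}$$
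whenever $R-\Delta\ge C_{1/2}$ and $E(R+\Delta)>0$.

### B. Three Lemmas

The lemmas are proved in the appendices. The first locates every quantile of a bounded sum. For a bounded random variable $S$, define
$$g_S(q)=\sup_{\theta>0}\Big\{\phi_\theta(S)-\frac{q^2}{2\theta}\Big\}\quad(q\ge0),\qquad g_S(q)=-g_{-S}(-q)\quad(q<0).$$
Let $\mathbb P_\theta$ have density proportional to $e^{-\theta S}$ with respect to $\mathbb P$, and put
$$w_S(\theta)=\sqrt{2D(\mathbb P_\theta\|\mathbb P)},\qquad \delta(q)=\frac{Q(|q|)}{4\sqrt n}.$$

**Lemma 3.** *Let $S$ be a sum of at most $n$ independent random variables, each confined to an interval of length $r$. For every real $q$,*
$$\mathbb P[S<g_S(q)-Kr]\le Q(q)-\delta(q),\qquad \mathbb P[S\le g_S(q)+Kr]\ge Q(q)+\delta(q), \tag{10}$$
$$\big|g_S(q)-\mathbb ES+q\sqrt{\mathrm{Var}\,S}\big|\le rq^2/4. \tag{11}$$
*For every $\theta>0$, with $w=w_S(\theta)$,*
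$$w\le\frac{\theta r\sqrt n}2,\qquad g_S(w)=\phi_\theta(S)-\frac{w^2}{2\theta},\qquad \phi_\theta(S)\le\mathbb ES-\frac{\theta\,\mathrm{Var}\,S}{2+\theta r}. \tag{12}$$

The second lemma takes the place of constant composition.

**Lemma 4.** *Let $m=n-168\ge1$ and $P\in\mathcal P$. Let $f_1,f_2$ be measurable functions on $\mathcal X$ with $|f_l|\le R_l$. There are a letter $x_0$ and a set $F\subset\mathcal X^m$ with $P^m(F)\ge(n+1)^{-K}$ such that, for every $x\in F$:*

1. *the word $x$ followed by $168$ copies of $x_0$ satisfies the cost constraint;*
2. *$\big|\sum_{j\le m}f_l(x_j)-n\,\mathbb E_Pf_l\big|\le KR_l$ for $l=1,2$.*

We apply Lemma 3 with $r=4B$ to log-likelihood ratios that are clipped:
$$\langle\zeta\rangle=\min\{B,\max\{\zeta,-3B\}\}.$$
For $P\in\mathcal P$, let $d(x)$ and $v(x)$ be the mean and variance of $\langle i_P(x;Y)\rangle$ under $Y\sim W_x$. Call a function $u(x,y)\ge0$ *normalized* if $\int u(x,y)P(dx)\le1$ for all $y$. The function $e^{i_P}$ is normalized. The third lemma shows that clipping costs little.

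**Lemma 5.** *Let $P\in\mathcal P$, let $u$ be normalized, and let $Y$ be the output for $X\sim P$. Then*
$$n\,\mathbb E(\log u(X,Y)-B)_+\le KB, \tag{13}$$
$$|n\mathbb E\,d(X)-nI(P)|\le KB,\qquad \big|\sqrt{n\mathbb E\,v(X)}-\sqrt{nV(P)}\big|\le KB. \tag{14}$$
*For every random variable $\zeta$ and every $\theta>0$,*
$$\phi_\theta(\zeta)\le\phi_\theta(\langle\zeta\rangle)+\mathbb E(\zeta-B)_+. \tag{15}$$
*For every probability measure $\nu$, every $0<\theta\le1/2$ and $Y\sim W_x$,*
$$\phi_\theta\Big(\Big\langle\log\frac{dW_x}{d\nu}(Y)\Big\rangle\Big)\le D_{1-\theta}(W_x\|\nu)+\frac1n. \tag{16}$$

In particular, (14) gives $I(P)\le KB$ and $V(P)\le KB^2$. Hence also $C_\alpha\le KB$ for $\alpha<1$.

### C. Achievability

For $n\le168$, both lower bounds follow from $M^*\ge1$. Assume $n>168$.

Fix $P\in\mathcal P$, a normalized $u$, and a set $F$ from Lemma 4. Draw $M$ codewords independently from $P^m(\cdot\mid F)$ and pad them with $x_0$. The decoder maximizes
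$$s(x,y)=\sum_{j\le m}\langle\log u(x_j,y_j)\rangle.$$
Since $e^{\langle\log u\rangle}\le u+e^{-3B}$, a random codeword $\bar X$ satisfies, for all $y$ and $t$,
$$\mathbb P[s(\bar X,y)\ge t]\le \frac{(1+e^{-3B})^m}{P^m(F)}e^{-t}\le e^{KB-t}.$$
Write $S_x=s(x,Y)$, where $Y$ is the output for the word $x$. By the union bound, for every $\gamma$ there is a code with error probability at most
$$\sup_{x\in F}\Big\{\mathbb P[S_x<\gamma]+Me^{KB}\,\mathbb E\big[e^{-S_x};S_x\ge\gamma\big]\Big\}. \tag{17}$$
Rounding $M$ to a positive integer costs at most $\log2$ in what follows.

*Lower bound in Theorem 1.* Take $u=e^{i_P}$, $f_1=d$ and $f_2=v$, so that $R_1=3B$ and $R_2=4B^2$. By Lemma 4 and (14), every $x\in F$ satisfies
$$\mathbb ES_x\ge nI(P)-KB,\qquad \big|\sqrt{\mathrm{Var}\,S_x}-\sqrt{nV(P)}\big|\le KB.$$
Choose
$$\gamma=nI(P)-q\sqrt{nV(P)}-K(1+q^2)B$$
with $K$ large enough. By (10) and (11), the bound (17) is at most $\epsilon-\delta(q)+Me^{KB-\gamma}$. Therefore
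$$\log M^*\ge\gamma+\log\delta(q)-KB.$$
By (3), $-\log\delta(q)\le K(1+q^2)B$. Taking the supremum over $P$ completes the proof. ∎

*Lower bound in Theorem 2.* Fix a finitely supported $P\in\mathcal P$ and $\alpha\in[1/2,1)$. Put $\rho=(1-\alpha)/\alpha\in(0,1]$. We may assume that $nI_\alpha(P)>q^2/(2\rho)$, and hence that $q^2\le KnB$.

We use the following fact [12, Lemma 13]. The infimum defining $I_\alpha(P)$ is attained by a probability measure $\nu$ equivalent to $PW$, and the function
$$u(x,y)=\Big(\frac{dW_x}{d\nu}(y)\Big)^{\alpha}e^{(1-\alpha)D_\alpha(W_x\|\nu)}$$
satisfies $\sum_xP(x)u(x,y)=1$ for $\nu$-almost every $y$. Set $u=0$ for the remaining $y$ and for $x$ outside the support of $P$.

Since $\alpha\rho=1-\alpha$ and $(1-\alpha)(1+\rho)=\rho$, on the support of $P$ we have
$$\phi_\rho(\log u(x,Y))=D_\alpha(W_x\|\nu),\qquad Y\sim W_x.$$
Take $f_1(x)=\phi_\rho(\langle\log u(x,Y)\rangle)$ and $f_2=0$. By (13), (15) and Lemma 4,
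$$\phi_\rho(S_x)\ge nI_\alpha(P)-KB\qquad(x\in F).$$
Choose $\gamma=nI_\alpha(P)-q^2/(2\rho)-KB$ with $K$ large enough. Since $g_{S_x}(q)\ge\phi_\rho(S_x)-q^2/(2\rho)$, the bound (10) gives $\mathbb P[S_x<\gamma]\le\epsilon-\delta(q)$. Since $\rho\le1$,
$$\mathbb E[e^{-S_x};S_x\ge\gamma]\le e^{-\gamma}\,\mathbb E\,e^{-\rho(S_x-\gamma)}\le e^{-\gamma-q^2/2}.$$
Finally, (3) and $q^2\le KnB$ give $\delta(q)e^{q^2/2}\ge e^{-KB}$. Thus (17) yields $\log M^*\ge\gamma-KB$. Take the supremum over $P$ and $\alpha$. ∎

### D. Converse

Fix an $(n,M,\epsilon)$ code. We label each message by its codeword $x$, counting repetitions, and write $\mathcal D_x$ for its decoding set. Retain the messages whose error probability is at most $\epsilon+\delta(q)/2$. By Markov's inequality, their number $M'$ satisfies
$$M'\ge\frac{\delta(q)}{2\epsilon+\delta(q)}\,M. \tag{18}$$

For a probability measure $\nu$ on $\mathcal Y$, put
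$$\nu^+=\nu+\frac{\nu_0}n,\qquad S(x,\nu)=\sum_{j=1}^n\Big\langle\log\frac{dW_{x_j}}{d\nu}(Y_j)\Big\rangle,$$
where $Y$ is the output for $x$. The measure $(\nu^+)^n$ has mass at most $e$.

Every letter of a codeword has cost at most $n\Gamma$, so (4) gives $W_{x_j}\le e^B\nu_0/n$. Hence $\log(dW_{x_j}/d\nu^+)$ is at most the $j$th summand of $S(x,\nu)$. It follows that, for every retained $x$ and every $\gamma$,
$$(\nu^+)^n(\mathcal D_x)\ge e^{-\gamma}\Big(\mathbb P[S(x,\nu)\le\gamma]-\epsilon-\frac{\delta(q)}2\Big). \tag{19}$$

*Upper bound in Theorem 2.* Write $\mathsf G^+=\max\{\mathsf G,nC_{1/2}\}$. For a large enough $K$, we have $\mathsf G\le0$ at $q^2=KnB$. Since $M^*$ is monotone in $\epsilon$, we may therefore assume that $q^2\le KnB$.

**Step 1: a curve of output distributions.** Let $\mathcal P_0\subset\mathcal P$ consist of the distributions supported on the finitely many letters used by the code. This set is compact and convex, and it contains the empirical distribution of each codeword.

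The function $\sum_xP(x)D_\alpha(W_x\|\nu)$ is linear in $P$ and convex in $\nu$. We may restrict $\nu$ to the convex set on which all these divergences are finite. Indeed, mixing $\nu$ with a small multiple of $\nu_0$ shows that this restriction does not change the infimum. The minimax theorem [20] now gives, for each $\alpha\in[1/2,1)$, a measure $\nu$ with
$$\sum_{j=1}^nD_\alpha(W_{x_j}\|\nu)\le nC_\alpha+1\qquad\text{for every codeword }x. \tag{20}$$

Set
$$h=2/q^2,\qquad L=1+\lceil qB\sqrt n\rceil,\qquad z_l=2+lh\quad(0\le l\le L).$$
Let $\nu(l)$ satisfy (20) for $\alpha=1-1/z_l$, and extend $\nu(t)$ to $t\in[0,L]$ by linear interpolation. Put
$$z(t)=2+h(t-1)_+,\qquad\theta(t)=1/z(t).$$

For $t\in[l,l+1]$ we have $z(t)\le z_l$ and $z_{l+1}\le z(t)+2h$. Combine (16) and (20) with the monotonicity and convexity of $D_\alpha$, and then use the definition of $\mathsf G$. For every codeword,
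$$\phi_{\theta(t)}\big(S(x,\nu(t))\big)\le nC_{1-1/z_{l+1}}+2\le\mathsf G+(z(t)-1)\frac{q^2}2+4. \tag{21}$$
At $t=0$, the left side is also at most $nC_{1/2}+2$.

**Step 2: a point of the curve for each codeword.** Fix a retained $x$, and let
$$w(t)=w_{S(x,\nu(t))}(\theta(t)).$$
The clipped summands are bounded and almost surely continuous in $t$. Thus $w(t)$ is continuous by bounded convergence. By (12),
$$w(L)\le 2B\sqrt n/z(L)\le q.$$
If $w(0)\le q$, choose $t=0$. Otherwise choose $t$ with $w(t)=q$.

Write $w=w(t)$ and $S=S(x,\nu(t))$. In both cases $w\le q$, and (12) and Step 1 give
$$g_S(w)+\frac{w^2}2=\phi_{\theta(t)}(S)-(z(t)-1)\frac{w^2}2\le\mathsf G^++4.$$
Apply (19) with $\gamma=g_S(w)+Kr$. By (10) and $Q(w)\ge\epsilon$, the bracket in (19) is at least $Q(w)/(8\sqrt n)$. Using (3), we obtain
$$(\nu(t)^+)^n(\mathcal D_x)\ge e^{-\mathsf G^+-KB}. \tag{22}$$

**Step 3: one measure dominates the whole curve.** For $J\subset\{1,\dots,n\}$, let $\mu_{l,J}$ be the product measure with factor $\nu(l+1)^+$ on $J$ and $\nu(l)^+$ elsewhere. For $0\le s\le1$,
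$$(\nu(l+s)^+)^n=\sum_Js^{|J|}(1-s)^{n-|J|}\mu_{l,J}\le\sum_J\binom n{|J|}^{-1}\mu_{l,J}.$$
The right side does not depend on $s$ and has mass at most $e(n+1)$. Summing over $l$ gives a measure of mass at most $eL(n+1)\le e^{KB}$ that dominates every $(\nu(t)^+)^n$.

The decoding sets are disjoint, so (22) implies $\log M'\le\mathsf G^++KB$. By (18), $M\le9\sqrt n\,M'$. ∎

*Upper bound in Theorem 1 for $\epsilon<1/2$.* The term $\alpha=1/2$ in (7) shows that $nC_{1/2}\le\mathsf G+q^2/2$. Theorem 2 therefore gives
$$\log M^*\le\mathsf G+q^2/2+KB. \tag{23}$$
Let $P\in\mathcal P$ be finitely supported. Put $\theta=1-\alpha$ and $\tau=\theta/(2+4B\theta)$. Choose $\nu=PW$ in the definition of $I_\alpha(P)$, and use (15), (13) and the last bound in (12):
$$nI_\alpha(P)\le n\mathbb E\,d(X)-\tau n\mathbb E\,v(X)+KB.$$
We also have
$$\frac{\alpha}{2(1-\alpha)}=\frac1{4\tau}-B-\frac12,\qquad \tau\sigma^2+\frac{q^2}{4\tau}\ge q\sigma\quad(\sigma\ge0).$$
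Together with (14), these relations give $\mathsf G\le\mathsf N+K(1+q^2)B$. ∎

*Upper bound in Theorem 1 for $\epsilon\ge1/2$.* Let $P\in\mathcal P$ be the law of a uniformly chosen letter of a uniformly chosen retained codeword. Apply (19) with $\nu=PW$ and
$$\gamma_x=\sum_jd(x_j)+|q|\Big(\sum_jv(x_j)\Big)^{1/2}+K(1+q^2)B.$$
By (10) and (11), $(\nu^+)^n(\mathcal D_x)\ge e^{-\gamma_x}\delta(q)/2$. Sum over the retained messages and apply Jensen's inequality twice:
$$\log M'\le n\mathbb E\,d(X)+|q|\sqrt{n\mathbb E\,v(X)}+K(1+q^2)B+\log\frac{2e}{\delta(q)}.$$
The bound (6) now follows from (14), (18) and (3). ∎

## III. Relation to Existing Results

*1) Expansions for a fixed channel.* For discrete channels, (1) is due to Strassen [2], with later treatments in [3], [4]. Enumerating types costs a multiple of $|\mathcal X|\log n$. Tomamichel and Tan [5] reduce the converse remainder to $\frac12\log n+O(1)$ for positive dispersion, with a constant that depends on the channel. Their work [23] allows arbitrary inputs when the output is finite-dimensional, with remainder $o(\sqrt n)$.

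Cost constraints are treated in [3], [6], and coherent fading under a peak constraint in [7]. For a fixed regular channel, some of these results identify the coefficient of $\log n$. Theorem 1 does not, and Section V-B shows that there is no universal coefficient.

*2) Sphere packing.* Augustin [11] and Nakiboğlu [13] proved sphere-packing bounds for general alphabets, the latter with polynomial prefactors. At fixed $\epsilon$, even a constant prefactor changes the $\sqrt n$ term, so these bounds do not yield (1). The sharper prefactors of [14], [15] concern constant-composition codes or symmetric channels.

Our converse borrows two ideas from this literature. Choosing the order by an intermediate-value argument goes back to Shannon, Gallager and Berlekamp [10]. Mixing centers of nearby orders goes back to Augustin. The new point is to carry this out with Gaussian accuracy for arbitrary codes.

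*3) Random coding with auxiliary costs.* The ensemble of Section II-C is of the kind studied by Gallager [9] and by Scarlett, Martinez and Guillén i Fàbregas [16]. The latter also give saddlepoint approximations to random-coding bounds across the deviation regimes. Lemma 4 bounds the cost of conditioning independently of $P$ and of the functions involved.

*4) The $\beta\beta$ bounds.* The factor $1/P^m(F)$ is the change of measure that [1] uses for the exponential-noise channel. The bound (17) is a relaxed random-coding union bound, and (19) is a form of the meta-converse [4].

*5) Signed-root bounds.* Lemma 3 plays the role for general bounded sums that the inequality of Zubkov and Serov [17] plays for the binomial law. We include a proof because we need an absolute constant.

## IV. Wideband Slope for Arbitrary Fading

Consider the channel $Y=HX+Z$ with $Z\sim\mathcal{CN}(0,1)$ and cost $|x|^2$. The fading is i.i.d., independent of the noise, and known only to the receiver. Assume that
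$$\mathbb E|H|^2=1,\qquad\kappa=\mathbb E|H|^4<\infty.$$
The capacity is $C(\Gamma)=\mathbb E\log(1+\Gamma|H|^2)$.

**Theorem 6.** *Fix $0<\epsilon<1/2$. For all $n\ge1$ and $0<\Gamma\le1$,*
$$\log M^*(n,\epsilon)=nC(\Gamma)-q\sqrt{2n\Gamma}+O\big(\Gamma\sqrt n+\log(n+1)\big), \tag{24}$$
*where the implied constant depends only on $\epsilon$ and $\kappa$.*

*Proof.* By the second example in Section II-A, $B=O(\log(n+1))$. Put $T=\Gamma|H|^2$.

For the lower bound, take $P=\mathcal{CN}(0,\Gamma)$. Then $I(P)=C(\Gamma)$ and
$$i_P=\log(1+T)+\frac{|HX|^2-T|Z|^2}{1+T}+\frac{2\,\mathrm{Re}(HX\bar Z)}{1+T}.$$
The last term has second moment at most $2\Gamma$, and the other two have second moments $O(\Gamma^2)$. Hence $\sqrt{V(P)}\le\sqrt{2\Gamma}+O(\Gamma)$, and Theorem 1 applies.

For the upper bound, let $\nu$ be the output law of this input, and put $\theta=1-\alpha$. Jensen's inequality over $H$ and a Gaussian integral give
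$$D_\alpha(W_x\|\nu)\le\mathbb E\Big[\frac{\alpha|Hx|^2}{1+\alpha T}+\log(1+T)+\frac1\theta\log\Big(1-\frac{\theta T}{1+T}\Big)\Big].$$
The last term in the bracket is at most $-T/(1+T)$. Averaging over any input in $\mathcal P$ yields
$$C_\alpha\le C(\Gamma)-\theta\eta,\qquad \eta=\mathbb E\frac T{(1+T)^2}\ge\Gamma-2\kappa\Gamma^2.$$
Therefore $\mathsf G\le nC(\Gamma)-q\sqrt{2n\eta}+q^2/2$, and (23) completes the proof. ∎

Let $E_{\mathrm b}^*(k,\epsilon,R)$ be the minimum energy per bit needed to send $k$ bits at $R$ bits per channel use. Substitute $n=k/R$ and $\Gamma=E_{\mathrm b}R$ in (24), and use $C(\Gamma)=\Gamma-\kappa\Gamma^2/2+o(\Gamma^2)$. Since $M^*$ is monotone in $\Gamma$, solving $\log M^*=k\log2$ gives
$$E_{\mathrm b}^*(k,\epsilon,R)=\log2+q\sqrt{\frac{2\log2}k}+\frac{\kappa\log^22}2R+o\Big(R+\frac1{\sqrt k}\Big) \tag{25}$$
as $k\to\infty$ and $R\to0$ with $\log(1/R)=o(\sqrt k)$.

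The coefficient of $R$ corresponds to Verdú's wideband slope $2/\kappa$ [8]. The unfaded and Rayleigh cases are in [1, Theorems 2 and 3], where no condition on $\log(1/R)$ is needed.

For general fading some condition is needed, because for certain laws the energy per bit at unlimited bandwidth does not tend to $\log2$ (see [1] and [21]). Equation (25) shows that this effect cannot occur at blocklengths $e^{o(\sqrt k)}$.

## V. Other Applications of Theorem 1

### A. The Dispersion of a General Channel

Fix a channel satisfying (4), and let $C=\sup_{P\in\mathcal P}I(P)$. Define
$$V_{\min}=\lim_{\eta\downarrow0}\ \inf\{V(P):P\in\mathcal P,\ I(P)\ge C-\eta\}.$$
Define $V_{\max}$ in the same way with a supremum. Put $V_\epsilon=V_{\min}$ for $\epsilon\le1/2$ and $V_\epsilon=V_{\max}$ otherwise.

**Corollary 7.** *For every fixed $\epsilon\in(0,1)$,*
$$\log M^*(n,\epsilon)=nC-q\sqrt{nV_\epsilon}+o(\sqrt n).$$

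*Proof.* By (14) with $n=1$, the function $V$ is bounded on $\mathcal P$. For fixed $\eta>0$, inputs with $I(P)<C-\eta$ therefore do not affect the supremum (2) when $n$ is large. Letting $\eta\downarrow0$ gives the upper bound on $\mathsf N$.

For the lower bound, choose $P$ with $I(P)\ge C-1/n$ and $|V(P)-V_\epsilon|\le1/n$. Now apply Theorem 1, noting that $B=O(\log n)$. ∎

Treating a coherence block as one letter, this covers coherent and noncoherent multiple-antenna Rayleigh block fading at every SNR, with no peak constraint.

Theorem 1 also applies when $V_\epsilon=0$. It identifies the leading term of $nC-\log M^*$ whenever that difference grows faster than $\log n$ in magnitude.

### B. Large Alphabets and Sharpness

For a sequence of discrete channels with alphabet sizes $A_n$, the error in (6) is $O_\epsilon(\log n+\log A_n)$. It is $o(\sqrt n)$ as long as $A_n=e^{o(\sqrt n)}$, whereas enumerating types requires $A_n=o(\sqrt n/\log n)$. Neither logarithm can be removed.

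*The term $\log n$.* For the binary symmetric and binary erasure channels, $\mathsf N=nC-q\sqrt{nV}+O(1)$. This holds because $I$ has a nondegenerate maximum near which $V$ is smooth and positive. By [4, Theorems 52 and 53], $\log M^*-\mathsf N$ equals $\frac12\log n+O(1)$ for the first channel and $O(1)$ for the second.

*The term $\log A$.* Fix $n$, and consider the $A$-ary erasure channel with erasure probability $1/2$. Here $I(P)=H(P)/2$ and $\sqrt{V(P)}\ge H(P)/2$, with equality for the uniform input. Thus
$$\mathsf N=\tfrac12(n-q\sqrt n)\log A,\qquad0\le q\le1.$$

Let $J$ be the number of unerased letters. Counting outputs and random coding show that the optimal error probability with $M$ codewords lies between
$$\mathbb E(1-A^J/M)_+\quad\text{and}\quad\mathbb E\min\{1,MA^{-J}\}.$$
Hence, for all but finitely many $\epsilon$, the ratio $\log M^*/\log A$ tends to an integer as $A\to\infty$.

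As $q$ ranges over $(0,1)$, the ratio $\mathsf N/\log A$ sweeps an interval of length at least $1/2$. So for every $n$ there is a $q\in(0,1)$ with $|\log M^*-\mathsf N|\ge\frac15\log A$ for all large $A$.

## VI. Concluding Remarks

Under the domination condition (4), the finite-blocklength limit of a memoryless channel is a single-letter quantity up to an error of order $B$. Dispersion and wideband expansions thereby become calculations about one channel use. A lower bound needs only an input distribution in (2). For $\epsilon<1/2$, an upper bound needs only an output distribution in the definition of $I_\alpha$.

The constant $K$ has not been optimized, so the theorems do not replace numerical bounds at short blocklengths. Theorem 2 is stated only below capacity, and its two sides need not match below the cutoff rate.

## Appendix I: Proof of Lemma 3

Scale so that $r=1$. The lemma is trivial for constant $S$, so assume that $S$ is not constant.

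**Basic identities.** Let $\Lambda(\theta)=\log\mathbb Ee^{-\theta S}$. Under $\mathbb P_\theta$ the summands remain independent, and $S$ has mean $\gamma(\theta)=-\Lambda'(\theta)$ and variance $\sigma^2(\theta)=\Lambda''(\theta)\le n/4$.

Each summand has range at most one, so $|\Lambda'''|\le\Lambda''$. Consequently,
$$e^{-|\theta-\theta'|}\le\frac{\sigma^2(\theta')}{\sigma^2(\theta)}\le e^{|\theta-\theta'|}. \tag{26}$$
Also,
$$\frac{w_S(\theta)^2}2=\theta\Lambda'(\theta)-\Lambda(\theta)=\int_0^\theta t\,\sigma^2(t)\,dt. \tag{27}$$
This gives $w_S(\theta)\le\theta\sqrt n/2$.

The $\theta$-derivative of $\phi_\theta(S)-q^2/(2\theta)$ is $(q^2-w_S(\theta)^2)/(2\theta^2)$. Hence the supremum defining $g_S(q)$ is attained where $w_S(\theta)=q$, and there
$$g_S(q)=\gamma(\theta),\qquad g_S'(q)=-q/\theta.$$
If $q>0$ and no such $\theta$ exists, then $g_S(q)=\operatorname{ess\,inf}S=\lim_{\theta\to\infty}\gamma(\theta)$. Also $g_S(0)=\mathbb ES$. It follows that $g_S$ is nonincreasing and $(\sqrt n/2)$-Lipschitz on $\mathbb R$.

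Integrate (26) twice, and use the inequalities $e^{-\theta}-1+\theta\ge\theta^2/(2+\theta)$ and, for $\theta<2$, $e^\theta-1-\theta\le\theta^2/(2-\theta)$. This gives
$$\mathbb ES-\frac{\theta\,\mathrm{Var}\,S}{2-\theta}\le\phi_\theta(S)\le\mathbb ES-\frac{\theta\,\mathrm{Var}\,S}{2+\theta},$$
where the left inequality requires $\theta<2$. The proof of (12) is complete.

Substituting $\tau=\theta/(2\pm\theta)$ gives $1/(2\theta)=1/(4\tau)\mp1/4$. Optimizing over $\tau$ proves (11) for $q\ge0$. Replacing $S$ by $-S$ proves it for $q<0$.

**The quantile bounds.** Fix $\theta>0$. Write $\gamma,\sigma,w$ for the values at $\theta$, and put $z=\theta\sigma$ and $U=S-\gamma$. We claim that
$$\mathbb P[S\le\gamma-400]\le Q(w)\le\mathbb P[S\le\gamma+400]. \tag{28}$$

By a change of measure,
$$\mathbb P[S\le\gamma+t]=e^{-w^2/2}\Psi(t),\qquad\Psi(t)=\mathbb E_\theta[e^{\theta U};U\le t].$$
We must therefore compare $\Psi$ with $\mathsf m(w)$.

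By (26) and (27), $e^{-\theta/2}\le w/z\le e^{\theta/2}$. The function $\mathsf m(z)$ decreases and $z\,\mathsf m(z)$ increases, so
$$e^{-\theta/2}\mathsf m(z)\le\mathsf m(w)\le e^{\theta/2}\mathsf m(z). \tag{29}$$
Since $\mathsf m(z)\le1/(\theta\sigma)$, this implies
$$\mathsf m(z)-1/\sigma\le\mathsf m(w)\le\mathsf m(z)+e^{\theta/2}/\sigma. \tag{30}$$

By the Berry–Esseen theorem, the distribution function of $U$ under $\mathbb P_\theta$ is within $1/\sigma$ of that of $\mathcal N(0,\sigma^2)$. Integration by parts gives $|\Psi(0)-\mathsf m(z)|\le2/\sigma$. Moreover, if $\sigma\ge100$, every interval of length $50$ inside $[-100,100]$ has $\mathbb P_\theta$-probability at least $10/\sigma$.

*Left inequality in (28).* There are three cases.

- Suppose that $\theta\le1/50$ and $\sigma\ge100$. By (30),
$$\Psi(-50)\le\Psi(0)-\frac{10}{e\sigma}\le\mathsf m(z)-\frac1\sigma\le\mathsf m(w).$$
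- Suppose that $\theta\le1/50$ and $\sigma<100$. Then $z\le2$. Chebyshev's inequality, (3) and (29) give $\Psi(-400)\le1/16\le\mathsf m(w)$.
- Suppose that $\theta>1/50$. The Berry–Esseen bound, (3) and (29) give
$$\Psi(-400)\le e^{-400\theta}\min\Big\{1,\frac{1+2\theta}z\Big\}\le e^{-400\theta}\,\frac{2+2\theta}{1+z}\le\mathsf m(w).$$

*Right inequality in (28).* If $\sigma\ge100$, then (30) gives
$$\Psi(100)\ge\mathsf m(z)+\frac{10e^{50\theta}-2}\sigma\ge\mathsf m(w). \tag{31}$$

If $\sigma<100$, decrease the tilt from $\theta$ until the first value $\theta'$ at which $\theta'=0$, or $\sigma(\theta')=100$, or $\gamma(\theta')=\gamma+200$. Then $\sigma(\theta')\le100$ and $\gamma(\theta')\le\gamma+200$.

Suppose that $\theta'>0$ and $\sigma(\theta')=100$. Then (31) at $\theta'$ gives
$$\mathbb P[S\le\gamma+300]\ge Q(w_S(\theta'))\ge Q(w).$$
In the remaining cases, (27) gives $w^2/2\ge w_S(\theta')^2/2+200\theta'$. Chebyshev's inequality under $\mathbb P_{\theta'}$ then yields
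$$\mathbb P[S\le\gamma+400]\ge\tfrac34e^{-w_S(\theta')^2/2-200\theta'}\ge\tfrac34e^{-w^2/2}\ge Q(w).$$
This proves (28).

Letting $\theta$ tend to $0$ or $\infty$, and applying the result also to $-S$, we obtain for all real $q$
$$\mathbb P[S<g_S(q)-400]\le Q(q)\le\mathbb P[S\le g_S(q)+400].$$

Finally, apply this at $q\pm n^{-1/2}$, which moves $g_S$ by at most $1/2$. The Gaussian hazard rate exceeds $1/4$ on $[-1,\infty)$ and $3/4$ on $[0,\infty)$. Together with the symmetry of $Q$, this gives $|Q(q\pm n^{-1/2})-Q(q)|\ge\delta(q)$, and (10) follows. ∎

## Appendix II: Proof of Lemma 4

We first show the following. If $Z_1,\dots,Z_m$ are i.i.d. in $\mathbb R^3$ with mean zero and $|Z_j|\le1$, then
$$\mathbb P\big[|Z_1+\dots+Z_m|\le48\big]\ge(m+1)^{-K}. \tag{32}$$
The proof steers the walk back to the origin, by a discrete version of the Föllmer drift (see [22]).

Let $\Sigma$ be the covariance matrix of $Z_1$. Define
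$$A_j=((m-j)\Sigma+48I)^{-1},\qquad T_j=-A_j(Z_1+\dots+Z_j),$$
and let $\tau$ be the first $j$ with $|T_j|>1$.

Define a new law $\mathbb P'$ as follows. For $j<\tau$, the conditional law of $Z_{j+1}$ has density $1+T_j^{\mathsf T}z$ with respect to its original law. From time $\tau$ on, the law is unchanged.

For $j<\tau$, the conditional mean of $Z_{j+1}$ is $\Sigma T_j$, its conditional covariance is at most $2\Sigma$, and
$$T_{j+1}=T_j-A_{j+1}(Z_{j+1}-\Sigma T_j).$$
Thus $T_{j\wedge\tau}$ is a $\mathbb P'$-martingale. Its component along an eigenvector of $\Sigma$ with eigenvalue $\lambda\le1$ has second moment at most
$$\sum_{l\ge m-j}\frac{2\lambda}{(l\lambda+48)^2}\le\frac4{(m-j)\lambda+48}. \tag{33}$$
Taking $j=m$ gives $\mathbb P'[\tau\le m]\le1/4$. When $\tau>m$, the sum in (32) has norm $48|T_m|\le48$.

Relative entropy is at most $\chi^2$-divergence. The chain rule and (33) therefore give
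$$D(\mathbb P'\|\mathbb P)\le\sum_{j<m}\mathbb E'[T_j^{\mathsf T}\Sigma T_j;\,j<\tau]\le\sum_{j<m}\frac{12}{m-j}\le12(1+\log m).$$
By data processing, the probability $p$ in (32) satisfies
$$\tfrac34\log(1/p)\le D(\mathbb P'\|\mathbb P)+\log2.$$
This proves (32).

To handle unbounded costs, split off the most expensive letters. Write
$$P=\frac mnP_1+\frac{168}nP_2,$$
where, for some $t$, we have $c\le t$ almost surely under $P_1$ and $c\ge t$ almost surely under $P_2$. Let $c_0=\inf c$, and choose $x_0$ with $c(x_0)\le(t+c_0)/2$. If $t=c_0$, such a letter exists because $c=t$ almost surely under $P_1$.

Center $f_1$, $f_2$ and $c$ under $P_1$. Divide them by $2\sqrt3R_1$, $2\sqrt3R_2$ and $\sqrt3(t-c_0)$, respectively, omitting any coordinate whose divisor is zero. Since $48\sqrt3<84$, the bound (32) gives a set $F$ with $P_1^m(F)\ge(m+1)^{-K}$ on which
$$\Big|\sum_jf_l(x_j)-m\mathbb E_{P_1}f_l\Big|\le168R_l,\qquad\sum_jc(x_j)\le m\mathbb E_{P_1}c+84(t-c_0).$$

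The padded word has cost at most
$$m\mathbb E_{P_1}c+168t\le n\mathbb E_Pc\le n\Gamma.$$
Also $|m\mathbb E_{P_1}f_l-n\mathbb E_Pf_l|\le168R_l$. Finally,
$$P^m(F)\ge(m/n)^mP_1^m(F)\ge e^{-168}P_1^m(F).\qquad∎$$

## Appendix III: Proof of Lemma 5

**Proof of (13) and (14).** Fix $t\ge0$ and put $\lambda=e^{t/(1+a)}$. By Markov's inequality, $c(X)>n\lambda\Gamma$ has probability at most $1/(n\lambda)$. For all other letters, (4) gives $W_x\le e^B\lambda^a\nu_0/n$.

Since $u$ is normalized, the event $u>e^{B+t}$ has probability at most $e^{-B-t}$ under $P\times\nu_0$. Therefore
$$\mathbb P[\log u(X,Y)>B+t]\le\frac2ne^{-t/(1+a)}.$$
Integrating in $t$ and using $1+a\le KB$ proves (13).

For $u=e^{i_P}$, we also have
$$\mathbb P[i_P<-3B-t]\le e^{-3B-t}\le e^{-t}/n.$$
Hence
$$n\mathbb E|i_P-\langle i_P\rangle|\le KB,\qquad n\mathbb E(i_P-\langle i_P\rangle)^2\le KB^2.$$
The map $\zeta\mapsto(\mathbb E\,\mathrm{Var}[\zeta\mid X])^{1/2}$ is a seminorm bounded by the $L^2$ norm, so (14) follows.

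**Proof of (15).** We have $\zeta\le\langle\zeta\rangle+(\zeta-B)_+$. Let $\widetilde{\mathbb E}$ denote expectation under the law tilted by $e^{-\theta\langle\zeta\rangle}$. Jensen's inequality gives
$$\phi_\theta(\zeta)\le\phi_\theta(\langle\zeta\rangle)+\widetilde{\mathbb E}(\zeta-B)_+.$$
On the event $\zeta>B$, the density of the tilted law is at most one. This proves (15).

**Proof of (16).** Write $\zeta=\log\frac{dW_x}{d\nu}(Y)$ and $D=D_{1-\theta}(W_x\|\nu)$. If $D\ge B$, there is nothing to prove. Otherwise $\mathbb Ee^{-\theta\zeta}=e^{-\theta D}\ge e^{-B/2}$.

Changing measure to $\nu$ and using $\theta\le1/2$, we get
$$\mathbb Ee^{-\theta\zeta}-\mathbb Ee^{-\theta\langle\zeta\rangle}\le\theta\,\mathbb E\big[e^{-\theta\zeta}(-3B-\zeta)_+\big]\le\theta\sup_{t\ge0}te^{-(3B+t)/2}\le\theta e^{-3B/2}.$$
Thus $\mathbb Ee^{-\theta\langle\zeta\rangle}\ge e^{-\theta D}(1-\theta e^{-B})$, and so
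$$\phi_\theta(\langle\zeta\rangle)\le D+2e^{-B}\le D+1/n.\qquad∎$$
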